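\documentclass{article}

\title{Sums of two squares in short intervals in $\FF_q[T]$:\\ a simpler proof of the variance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pig}{\pi_1^{\mathrm{geom}}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

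\begin{document}

\maketitle

\begin{abstract}
How much does the number of polynomials of the form $A^2+TB^2$ vary between short intervals of $\FF_q[T]$? Gorodetsky and Rodgers found the variance for large $q$ in terms of $z$-measures on partitions. Their proof uses an equidistribution theorem of Sawin, which depends on the classification of finite simple groups. We give a proof that needs neither. In their place we compute a fourth moment and the $p$-adic valuation of one explicit product. The argument also gives a power saving in the error term, uniformly in the characteristic.
\end{abstract}

\section{Introduction}

\subsection{Classical background}
A theorem of Landau \cite{landau} says that the number of sums of two squares up to $x$ is asymptotic to a constant multiple of $x/\sqrt{\log x}$. Gorodetsky and Rodgers \cite{GR} conjectured a formula for the variance of the count in a random interval of length $x^{\delta}$. They were led to it by a theorem about polynomials over a large finite field, and that theorem is the subject of this paper.

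\subsection{The function field theorem}
Let $q$ be a power of an odd prime $p$, and write $\MM_{n,q}$ for the set of monic polynomials of degree $n$ over $\FF_q$. Following Bary-Soroker, Smilansky and Wolf \cite{BSW}, for monic $f$ put $b(f)=1$ if $f=A^2+TB^2$ for some $A,B\in\FF_q[T]$, and $b(f)=0$ otherwise. For $0\le h<n$ and $A\in \MM_{n,q}$ let
\[
\nu_b(A;h):=\sum_{\deg(f-A)\le h} b(f).
\]
We study the variance of $\nu_b(A;h)$ for $A$ uniformly distributed in $\MM_{n,q}$.

The answer involves the $z$-measure $\PP^{(j)}_{1/2}$, a probability measure on partitions $\lambda\vdash j$ whose definition is recalled in Section \ref{sec:z}. Write $\lambda_1$ for the largest part of $\lambda$ and $(x)_j=x(x+1)\cdots(x+j-1)$, and set
\begin{equation}\label{eq:T}
T(n;N):=\sum_{j=0}^n\frac{(1/4)_j(1/4)_{n-j}}{j!\,(n-j)!}\,\PP^{(j)}_{1/2}(\lambda_1\le N-1)\,\PP^{(n-j)}_{1/2}(\lambda_1\le N).
\end{equation}

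\begin{thm}\label{thm:main}
Let $0\le h\le n-6$ and $N:=n-h-1$, and suppose that $n\le N(N-1)$. Then
\[
\Var_{A\in\MM_{n,q}}\big(\nu_b(A;h)\big)=q^{h+1}\,T(n;N)+O_{n,p}(q^{h+1/2}).
\]
\end{thm}

\begin{remark}
This contains \cite[Thm.~1.1]{GR}, where $h\le n-7$ and the error is $o(q^{h+1})$ for fixed $p$. In Appendix \ref{app} we show that the implied constant can be taken independent of $p$. So $q$ may tend to infinity through all odd prime powers, as was expected in \cite[Remark 1]{GR}.
\end{remark}

Under $\PP_{1/2}^{(j)}$ the ratio $\lambda_1/j$ converges in distribution as $j\to\infty$ \cite[Thm.~1.6]{BO}. Let $\alpha_1,\alpha_1'$ have the limiting law and let $Y\sim\mathrm{Beta}(1/4,1/4)$, with all three independent. Put
\[
G(s):=\PP\big(Y\alpha_1'\le s,\ (1-Y)\alpha_1\le s\big).
\]
We also deduce the limiting form of the result, which is \cite[Thm.~1.4]{GR}.

\begin{thm}\label{thm:limit}
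Let $q$ run through the powers of an odd prime. If $h,n\to\infty$ with $h/n\to\delta\in(0,1)$, then
\[
\lim_{q\to\infty}\frac{1}{q^{h+1}}\Var_{A\in\MM_{n,q}}\big(\nu_b(A;h)\big)=\frac{G(1-\delta)+o(1)}{\sqrt{\pi n}}.
\]
\end{thm}

\subsection{Earlier work}
The hard step in \cite{GR} is supplied by Sawin's equidistribution theorem \cite{sawin}, which extends a theorem of Katz \cite{katz13} to twists of arbitrary Galois representations. Sawin determines the monodromy groups with the eighth moment theorem of Guralnick and Tiep \cite{GT}, and this rests on the classification of finite simple groups. We use none of these results. Our geometric inputs are general ones that also underlie \cite{katz13,sawin}: the Riemann Hypothesis in the forms due to Weil and Deligne, and the semicontinuity of the Swan conductor.

Several ideas below are borrowed. The passage from variance to characters is due to Keating and Rudnick \cite{KR}, and we carry it out with the characters of Hayes \cite{hayes}. The sheaves are those of \cite{katz13,sawin}, in different coordinates. The principle that a fourth moment forces a group to be either large or finite is Larsen's alternative \cite{katz04}. Excluding the finite case by the valuation of a Frobenius trace is a device of Katz (see \cite{katz05,katz13}). The expansion in Schur functions, and its link with $z$-measures, come from \cite{GR}.

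The main simplification is Lemma \ref{lem:padic}, which produces the required Frobenius trace in a few lines, with or without the quadratic twist. In addition, Landau's identity between Euler products replaces the infinite product of $L$-functions in \cite{GR}, and no integrals over unitary groups or their cosets are needed. Finally, Theorem \ref{thm:limit} is obtained without knowing that $\alpha_1$ has a continuous distribution, a fact which \cite[App.~A]{GR} derives from the theory of point processes on the Thoma simplex.

\section{Short interval characters}

\subsection{The plan of the proof}
In this section we write the variance as the mean square of a polynomial in the zeros of two $L$-functions. In Section \ref{sec:orth} we prove that products of Schur functions of these zeros are asymptotically orthonormal. It then remains to expand the polynomial in Schur functions and add up the squares of the coefficients.

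Throughout, $n$ and $N$ are as in Theorem \ref{thm:main}, so that $N\ge5$. Implied constants may depend on $n$, and any dependence on $p$ is displayed.

\subsection{From the variance to characters}
Let $\Gamma$ be the multiplicative group of polynomials with constant term $1$, taken modulo $T^{N+1}$. It has order $q^N$. For monic $f$ let $f^*\in\Gamma$ be the class of $T^{\deg f}f(1/T)$. The map $f\mapsto f^*$ is multiplicative. It sends $\MM_{n,q}$ onto $\Gamma$, and its fibres there are exactly the short intervals. For a character $\chi$ of $\Gamma$ we write $\chi(f)$ for $\chi(f^*)$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\Var_{A\in\MM_{n,q}}\big(\nu_b(A;h)\big)=q^{-2N}\sum_{\chi\ne1}\Big|\sum_{f\in\MM_{n,q}}b(f)\chi(f)\Big|^2 .
\end{equation}

The \emph{level} of $\chi$ is the least $d$ such that $\chi$ is trivial on the elements congruent to $1$ modulo $T^{d+1}$. The $q^N-q^{N-1}$ characters of level $N$ are called \emph{primitive}, and $\EE_\chi$ denotes the average over them. We shall use three times that \emph{multiplication by a character of level less than $N$ permutes the primitive characters}.

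\subsection{From characters to zeros}
Let $\eta$ be the quadratic character of $\FF_q$, with $\eta(0)=0$, and put $\chi_2(f):=\eta(f(0))$. The letter $\varepsilon$ will stand for either $1$ or $\chi_2$, and $P$ for a monic irreducible polynomial. If $\chi$ has level $d\ge1$, then $\chi$ and $\chi\chi_2$ are ray class characters of $\FF_q(T)$ with conductors $\infty^{d+1}$ and $(T)\infty^{d+1}$. Weil's theorem (see \cite[Ch.~9]{rosen}) gives
\begin{equation}\label{eq:weil}
L(u,\chi\varepsilon):=\sum_{f\text{ monic}}(\chi\varepsilon)(f)\,u^{\deg f}=\det\big(1-u\sqrt q\,\Theta_{\chi\varepsilon}\big),
\end{equation}
where $\Theta_\chi$ and $\Theta_{\chi\chi_2}$ are unitary matrices of sizes $d-1$ and $d$. In particular
\begin{equation}\label{eq:primes}
\sum_{\deg P=k}(\chi\varepsilon)(P)=O(q^{k/2}).
\end{equation}
With $[u^n]$ denoting the coefficient of $u^n$ in a power series, define
\[
\Phi(\chi):=[u^n]\ \det(1-u\Theta_\chi)^{1/2}\det(1-u\Theta_{\chi\chi_2})^{1/2}.
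\]

\begin{proposition}\label{prop:zeros}
We have
\[
q^{-h-1}\,\Var_{A\in\MM_{n,q}}\big(\nu_b(A;h)\big)=\EE_\chi|\Phi(\chi)|^2+O(q^{-1/2}).
\]
\end{proposition}

\begin{proof}
By the analogue of Fermat's theorem \cite[Thm.~2.5]{BSW}, $b(f)=1$ exactly when every $P$ with $\chi_2(P)=-1$ divides $f$ to an even power. Comparing Euler factors, we find
\[
\Big(\sum_{f\text{ monic}}b(f)\chi(f)u^{\deg f}\Big)^2=L(u,\chi)\,L(u,\chi\chi_2)\,E(u),
\]
where $E(u)=(1-u)^{-1}\prod_{\chi_2(P)=-1}(1-\chi(P)^2u^{2\deg P})^{-1}$. Thus
\[
\log E(u)=\sum_{k\ge1}\frac{u^k}{k}+\sum_{j,k\ge1}\frac{u^{2jk}}{j}\sum_{\substack{\deg P=k\\ \chi_2(P)=-1}}\chi(P)^{2j}.
\]
Let $\chi\neq1$. Then the innermost sum is $O(q^{jk/2})$. For $j\ge2$ this is the trivial bound. For $j=1$ it follows from \eqref{eq:primes} applied to $\chi^2$ and $\chi^2\chi_2$; here $\chi^2\ne1$ because $|\Gamma|$ is odd. So the coefficients of $u,\dots,u^n$ in $\log E(u/\sqrt q)$, and hence in $E(u/\sqrt q)^{1/2}$, are $O(q^{-1/2})$. With \eqref{eq:weil} this gives
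\[
q^{-n/2}\sum_{f\in\MM_{n,q}}b(f)\chi(f)=\Phi(\chi)+O(q^{-1/2}),\qquad \Phi(\chi)=O(1).
\]
Insert this in \eqref{eq:parseval}, and note that $n-N=h+1$ and that only a proportion $1/q$ of the characters are imprimitive.
\end{proof}

\section{Monodromy and the orthogonality of Schur functions}\label{sec:orth}

Let $\mathcal P$ be the set of pairs of partitions $(\lambda,\mu)$ with $|\lambda|+|\mu|=n$ such that $\lambda$ has at most $N-1$ parts and $\mu$ has at most $N$ parts. For primitive $\chi$ put
\[
t_{\lambda,\mu}(\chi):=s_\lambda(\Theta_\chi)\,s_\mu(\Theta_{\chi\chi_2}),
\]
where $s_\lambda(g)$ is the Schur function of the eigenvalues of $g$.

\begin{proposition}\label{prop:orth}
For $(\lambda,\mu),(\rho,\sigma)\in\mathcal P$,
\[
\EE_\chi\, t_{\lambda,\mu}(\chi)\overline{t_{\rho,\sigma}(\chi)}=\mathbf 1_{(\lambda,\mu)=(\rho,\sigma)}+O_p(q^{-1/2}).
\]
\end{proposition}

\subsection{Two general theorems}
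Let $U$ be the variety $\{a\in\mathbb A^N: a_N\ne0\}$ over $\FF_p$. Fix a prime $\ell\nmid 2p$ and identify $\overline{\QQ}_\ell$ with $\mathbb C$. A lisse sheaf $\mathcal F$ on $U$ is a continuous $\ell$-adic representation of the fundamental group $\pi_1(U)$. The word \emph{geometric} refers to the normal subgroup $\pig=\pi_1(U_{\overline\FF_p})$. Each $a\in U(\FF_q)$ gives a conjugacy class $\Frob_a$, whose trace on $\mathcal F$ we denote by $t_{\mathcal F}(a)$. The sheaf has \emph{weight $0$} if the eigenvalues of all the $\Frob_a$ lie on the unit circle. We write $\EE_a$ for the average over $U(\FF_q)$.

The first result we quote is Deligne's semicontinuity theorem \cite[Sec.~2.1]{laumon}, restated by means of the Grothendieck--Ogg--Shafarevich formula.

\begin{thmA}
Let $C$ be $\mathbb A^1$ or $\mathbb G_m$, and let $\mathcal L$ be a lisse rank one sheaf of finite order on $U\times C$. If the Euler characteristic of $\mathcal L$ on $\{a\}\times C$ is the same for all $a\in U(\overline\FF_p)$, then the sheaves $R^i\mathrm{pr}_!\mathcal L$ on $U$ are lisse.
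\end{thmA}

The second is Deligne's Riemann Hypothesis \cite[3.3.4, 3.3.10, 3.4.1(iii)]{deligne}, combined with the trace formula.

\begin{thmB}
A lisse sheaf $\mathcal F$ of weight $0$ on $U$ is geometrically semisimple, and
\[
\EE_a\,t_{\mathcal F}(a)=\tr\big(\Frob_q\mid\mathcal F^{\pig}\big)+O\big(\beta(\mathcal F)q^{-1/2}\big),\qquad \beta(\mathcal F):=\sum_i\dim H^i_c(U_{\overline\FF_p},\mathcal F).
\]
\end{thmB}

For $\mathcal F,\mathcal G$ of weight $0$, Theorem B applied to $\mathcal F\otimes\mathcal G^\vee$ has two familiar consequences.
\begin{enumerate}
\item[(i)] Suppose $\mathcal F$ and $\mathcal G$ are geometrically irreducible. Up to an error $O(\beta(\mathcal F\otimes\mathcal G^\vee)q^{-1/2})$, the average $\EE_a\, t_{\mathcal F}\overline{t_{\mathcal G}}$ is $1$ if $\mathcal F=\mathcal G$, and is $0$ if they are not geometrically isomorphic. This is Schur's lemma.
\item[(ii)] If $\EE_a|t_{\mathcal F}|^2\to1$ as $q=p^k\to\infty$, then $\mathcal F$ is geometrically irreducible. Indeed, the eigenvalues $\omega_1,\dots,\omega_m$ of $\Frob_p$ on $\mathrm{End}_{\pig}(\mathcal F)$ lie on the unit circle, so $m=\limsup_k|\sum_i\omega_i^k|=1$.
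\end{enumerate}

\subsection{The family of characters}

Let $K_q$ be the unramified extension of $\QQ_p$ with residue field $\FF_q$, and $\mathcal O_q$ its ring of integers. Write $[x]$ for the Teichm\"uller lift of $x$, and put $e(t)=\exp(2\pi it)$ for $t\in\QQ_p/\ZZ_p=\ZZ[1/p]/\ZZ$.

Given $F\in\Gamma$, lift it to $\widetilde F\in1+T\mathcal O_q[T]$ and write $-\log\widetilde F=\sum_j c_j(F)T^j$. Modulo $T^{N+1}$, two lifts differ by a factor in $1+pT\mathcal O_q[T]$, and the logarithm of such a factor is divisible by $p$. So $c_1,\dots,c_N$ are homomorphisms $\Gamma\to K_q/p\mathcal O_q$, and each $a\in\FF_q^N$ defines a character
\[
\chi_a(F):=e\Big(\frac1p\Tr_{K_q/\QQ_p}\sum_{j=1}^N[a_j]\,c_j(F)\Big).
\]
If $d$ is the last index at which $a$ and $a'$ differ, then $\chi_a/\chi_{a'}$ takes the value $e(\Tr_{\FF_q/\FF_p}((a_d-a'_d)x)/p)$ at $1-xT^d$, and this is not always $1$. Hence $a\mapsto\chi_a$ is injective, and by counting it reaches every character. Taking $a'=0$, we also see that the level of $\chi_a$ is the last $d$ with $a_d\ne0$. So $U(\FF_q)$ parametrizes the primitive characters, and $\EE_a=\EE_\chi$.

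If $P$ has degree $k$ and $x$ is one of its roots, we may lift $P^*$ to $\prod_{i=0}^{k-1}(1-[x^{q^i}]T)$. This gives
\begin{equation}\label{eq:explicit}
\chi_a(P)=e\Big(\Tr_{K_{q^k}/\QQ_p}\sum_{j=1}^N\frac{[a_jx^j]}{pj}\Big).
\end{equation}
Let $r$ be the least integer with $p^r>N$. All values of characters of $\Gamma$ are $p^r$-th roots of unity.

\begin{lem}\label{lem:sheaves}
There are lisse sheaves $V$ and $W$ on $U$, of weight $0$ and ranks $N-1$ and $N$, on which $\Frob_a$ has the same eigenvalues as $\Theta_{\chi_a}$ and $\Theta_{\chi_a\chi_2}$ respectively.
\end{lem}

\begin{proof}
Regard $w(a,x)=\sum_{j\le N}(p^{r-1}/j)[a_jx^j]$ as a Witt vector of length $r$ over $\FF_p[a_1,\dots,a_N,x]$. Its Artin--Schreier--Witt sheaf $\mathcal L_1$ is lisse of rank one on $U\times\mathbb A^1$, with Frobenius traces $e(\Tr w(a,x)/p^r)$. Let $\mathcal L_{\chi_2}$ be its tensor product, on $U\times \mathbb G_m$, with the Kummer sheaf of $\eta(-x)$. By \eqref{eq:explicit}, and because $P(0)$ is the norm of $-x$, the $L$-function of $\mathcal L_\varepsilon$ on the fibre over $a$ is $L(u,\chi_a\varepsilon)$.

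The Euler characteristic on this fibre is minus the degree of the $L$-function. By \eqref{eq:weil} it is $1-N$ for $\varepsilon=1$ and $-N$ for $\varepsilon=\chi_2$, whatever $a$ is. So $R^1\mathrm{pr}_!\mathcal L_\varepsilon$ is lisse by Theorem A. On each fibre $H^0_c=0$. Also $H^2_c=0$, since otherwise the sheaf would be geometrically constant there and have Euler characteristic at least $0$. Thus $L(u,\chi_a\varepsilon)=\det(1-u\Frob_a\mid R^1\mathrm{pr}_!\mathcal L_\varepsilon)$. We obtain $V$ and $W$ by the constant twist that divides $\Frob_a$ by $\sqrt q$.
\end{proof}

\subsection{Two computations with traces}

Both computations concern the linear coefficient in \eqref{eq:weil}:
\[
S(\chi\varepsilon):=\sum_{x\in\FF_q}(\chi\varepsilon)(T-x)=-\sqrt q\,\tr\Theta_{\chi\varepsilon}.
\]
Let $\fsl(V)$ be the sheaf of traceless endomorphisms of $V$, and similarly for $W$.

\begin{lem}\label{lem:fourth}
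The sheaves $\fsl(V)$ and $\fsl(W)$ are geometrically irreducible.
\end{lem}

\begin{proof}
Expand $|S(\chi\psi\varepsilon)|^4$ and average over the characters $\psi$ of level at most $2$. The terms that survive are those with
\[
(1-x_1T)(1-x_2T)\equiv(1-y_1T)(1-y_2T)\bmod T^3,
\]
that is, with $\{x_1,x_2\}=\{y_1,y_2\}$. Hence $\EE_\chi|S(\chi\varepsilon)|^4=2m^2-m$, where $m\in\{q,q-1\}$ is the number of $x$ with $\varepsilon(T-x)\neq0$. In the same way $\EE_\chi|S(\chi\varepsilon)|^2=m$. Therefore
\[
\EE_\chi\big(|\tr\Theta_{\chi\varepsilon}|^2-1\big)^2=\frac{2m^2-m}{q^2}-\frac{2m}q+1\longrightarrow1 .
\]
The trace functions of the two sheaves are $|\tr\Theta_{\chi\varepsilon}|^2-1$, so (ii) applies.
\end{proof}

\begin{lem}\label{lem:padic}
Let $q=p$ and $\varepsilon\in\{1,\chi_2\}$. There is a primitive $\chi$ for which $|\tr\Theta_{\chi\varepsilon}|^2$ is not an algebraic integer.
\end{lem}

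\begin{proof}
Let $\zeta=e(1/p^r)$, and let $v$ be the valuation of $\QQ(\zeta)$ above $p$, with $v(p)=1$. It is unique, and so invariant under complex conjugation. If the lemma fails, then $v(S(\chi\varepsilon))\ge1/2$ for every primitive $\chi$.

Let $R$ be the $\ZZ[\zeta]$-span of the functions $x\mapsto\psi(T-x)$ on $\FF_p$, where $\psi$ has level at most $4$. This is a ring. Fix a primitive $\chi$. Every $\chi\psi$ is primitive, so
\[
v\Big(\sum_{x\in\FF_p}(\chi\varepsilon)(T-x)D(x)\Big)\ge\frac12\qquad\text{for all }D\in R.
\]
As $(\chi\varepsilon)(T-1)$ is a root of unity, we reach a contradiction by finding $D\in R$ that vanishes away from $x=1$ and has $v(D(1))<1/2$.

If $p\ge5$, then by \eqref{eq:explicit} the ring $R$ contains $e(g(x)/p)$ for every $g\in\FF_p[x]$ of degree at most $4$. Factor $\prod_{y\in\FF_p,\,y\ne1}(x-y)$ into $m=\lceil(p-1)/4\rceil$ such polynomials $g_1,\dots,g_m$, and take
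\[
D(x)=\prod_{i=1}^m\big(1-e(g_i(x)/p)\big),\qquad v(D(1))=\frac{m}{p-1}\le\frac{p+1}{4(p-1)}<\frac12 .
\]
If $p=3$, then \eqref{eq:explicit} with $a=(0,0,1,0,\dots,0)$ shows that $R$ contains $e([x]/9)$, where $[x]\in\{0,1,-1\}$. Take
\[
D(x)=\big(e([x]/9)-1\big)\big(e([x]/9)-e(-1/9)\big),\qquad v(D(1))=\frac16+\frac16<\frac12.\qedhere
\]
\end{proof}

\subsection{The monodromy group}

\begin{lem}\label{lem:big}
The Zariski closure $H$ of the image of $\pig$ in $\mathrm{GL}(V)\times\mathrm{GL}(W)$ contains $\mathrm{SL}(V)\times\mathrm{SL}(W)$.
\end{lem}

\begin{proof}
Suppose that $\pig$ acts on $\fsl(V)$ through a finite group, and let $a\in U(\FF_p)$. Then $\Frob_a$ normalizes this finite group, so a power of $\Frob_a$ commutes with it. By Lemma \ref{lem:fourth} that power is a scalar on $\fsl(V)$. The eigenvalues of $\Frob_a$ on $\fsl(V)$ are the ratios $\theta_i/\theta_j$ of eigenvalues of $\Theta_{\chi_a}$, and $1$ is among them. So they are all roots of unity, and $|\tr\Theta_{\chi_a}|^2=\sum_{i,j}\theta_i/\theta_j$ is an algebraic integer. Since $a$ was arbitrary, this contradicts Lemma \ref{lem:padic}. Thus $H$ acts on $\fsl(V)$ through an infinite group, and likewise on $\fsl(W)$.

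Now project $\mathrm{Lie}(H)$ to $\fsl(V)\oplus\fsl(W)$ by discarding scalar parts. The image is stable under $H$, and we have just seen that it has nonzero projection to each summand. The summands are irreducible and of different dimensions, so the image is the whole sum. Scalar parts do not affect brackets, and $[\fsl,\fsl]=\fsl$. Hence $\mathrm{Lie}(H)\supseteq\fsl(V)\oplus\fsl(W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
The function $a\mapsto t_{\lambda,\mu}(\chi_a)$ is the trace function of $\mathbb S_\lambda V\otimes\mathbb S_\mu W$, where $\mathbb S$ denotes the Schur functor. This is an irreducible representation of $\mathrm{SL}(V)\times\mathrm{SL}(W)$. By Lemma \ref{lem:big} and (i), we are done unless $(\lambda,\mu)$ and $(\rho,\sigma)$ are distinct and give isomorphic representations of this group.

In that case, after exchanging the pairs if necessary, $\lambda$ is obtained from $\rho$ by adding columns of height $N-1$, and $\sigma$ from $\mu$ by adding columns of height $N$. The number $|\lambda|-|\rho|=|\sigma|-|\mu|$ is then a positive multiple of $N(N-1)$, and it is at most $n$. This forces $n=N(N-1)$, $\mu=\rho=\varnothing$, and
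\[
t_{\lambda,\mu}(\chi)\overline{t_{\rho,\sigma}(\chi)}=(\det\Theta_\chi)^{N}(\det\Theta_{\chi\chi_2})^{1-N}.
\]

We average this directly. Write $f\in\MM_{N,q}$ as $Tg+c$ with $g\in\MM_{N-1,q}$, so that $f^*=g^*\cdot(1+cT^N)$ in $\Gamma$. The leading coefficients in \eqref{eq:weil} then give
\[
\det\Theta_\chi=(-\sqrt q)^{1-N}\sum_{g\in\MM_{N-1,q}}\chi(g),\qquad \det\Theta_{\chi\chi_2}=\gamma(\chi)\det\Theta_\chi,
\]
where $\gamma(\chi)=-q^{-1/2}\sum_{c}\eta(c)\chi(1+cT^N)$, with $1+cT^N$ regarded as an element of $\Gamma$. In particular $|\gamma(\chi)|=1$, and the function to be averaged is $\gamma(\chi)^{1-N}\det\Theta_\chi$. Replace $\chi$ by $\chi\psi$ and average over $\psi$ of level less than $N$. The factor $\gamma(\chi)$ is unchanged, and only the term $g=T^{N-1}$ survives. So the average is at most $q^{(1-N)/2}$ in absolute value.
\end{proof}

\section{\texorpdfstring{$z$}{z}-measures and the variance}\label{sec:z}

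\subsection{Definitions}
For a partition $\lambda$, let $\lambda'$ be its conjugate and $\dim\lambda$ the number of standard tableaux of shape $\lambda$. Put
\[
m_\lambda(z):=\frac{\dim\lambda}{|\lambda|!}\prod_{(i,k)\in\lambda}(z+k-i),
\]
where $(i,k)$ is the box in row $i$ and column $k$. For real $z\ne0$, the $z$-measure of Kerov, Olshanski and Vershik \cite{KOV} is defined by
\begin{equation}\label{eq:zdef}
\PP_z^{(j)}(\{\lambda\}):=\frac{j!}{(z^2)_j}\,m_\lambda(z)^2\qquad(\lambda\vdash j).
\end{equation}
It has total mass $1$ \cite[Prop.~1.1]{BO}.

If $z$ is a positive integer then $m_\lambda(z)=s_\lambda(1,\dots,1)$, with $z$ ones \cite[Cors.~7.21.4, 7.21.6]{stanley}. For such $z$ and any square matrix $g$, the dual Cauchy identity \cite[Thm.~7.14.3]{stanley} reads
\begin{equation}\label{eq:cauchy}
\det(1-ug)^z=\sum_\lambda(-u)^{|\lambda|}\,m_{\lambda'}(z)\,s_{\lambda}(g).
\end{equation}
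The coefficient of each power of $u$ on either side is a polynomial in $z$, so \eqref{eq:cauchy} holds for all $z$.

\subsection{On Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $s_\lambda(g)$ vanishes when $\lambda$ has more parts than $g$ has rows. So \eqref{eq:cauchy} gives
\[
\Phi(\chi)=(-1)^n\sum_{(\lambda,\mu)\in\mathcal P}m_{\lambda'}(\tfrac12)\,m_{\mu'}(\tfrac12)\,t_{\lambda,\mu}(\chi).
\]
Apply Proposition \ref{prop:orth}, and then replace each partition by its conjugate:
\[
\EE_\chi|\Phi(\chi)|^2=\sum_{\substack{|\lambda|+|\mu|=n\\ \lambda_1\le N-1,\ \mu_1\le N}}m_\lambda(\tfrac12)^2\,m_\mu(\tfrac12)^2+O_p(q^{-1/2}).
\]
By \eqref{eq:zdef}, the terms with $|\lambda|=j$ add up to the $j$-th term of \eqref{eq:T}. The theorem now follows from Proposition \ref{prop:zeros}.
\end{proof}

\subsection{On Theorem \ref{thm:limit}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
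Here $N/n\to s:=1-\delta\in(0,1)$. So Theorem \ref{thm:main} applies for large $n$, and the limit in $q$ is $T(n;N)$.

Given $Y\sim\mathrm{Beta}(1/4,1/4)$, let $J$ be binomial with parameters $n$ and $Y$. Given $J$, draw $\lambda$ and $\mu$ independently from $\PP^{(J)}_{1/2}$ and $\PP_{1/2}^{(n-J)}$. The beta integral gives $\PP(J=j)=\binom nj(1/4)_j(1/4)_{n-j}/(1/2)_n$, and therefore
\[
T(n;N)=\frac{(1/2)_n}{n!}\,\PP(\lambda_1\le N-1,\ \mu_1\le N).
\]
The first factor is asymptotic to $1/\sqrt{\pi n}$. Conditionally on $Y$, which lies in $(0,1)$, we have $J/n\to Y$ in probability. Hence $(\lambda_1/n,\mu_1/n)$ converges in distribution to $(Y\alpha_1',(1-Y)\alpha_1)$. Since $Y$ has a density and is independent of $\alpha_1,\alpha_1'$, neither coordinate of the limit has an atom at $s>0$. The second factor therefore tends to $G(s)$.
\end{proof}

\appendix

\section{Uniformity in the characteristic}\label{app}

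This appendix is not needed for the theorems above. We show that the error term in Theorem \ref{thm:main} is $O_n(q^{h+1/2})$.

The prime $p$ entered the estimates only through the numbers $\beta(\mathcal F)$, where
\[
\mathcal F=\mathbb S_\lambda V\otimes\mathbb S_\mu W\otimes(\mathbb S_\rho V\otimes\mathbb S_\sigma W)^\vee .
\]
It suffices to bound these for $p>N$, as the remaining primes are finite in number. Then $r=1$, and $\mathcal L_1$ is the Artin--Schreier sheaf of $\sum_j a_jx^j/j$.

The substitution $a\mapsto-a$ conjugates the trace functions of $V$ and $W$. By Chebotarev's theorem and geometric semisimplicity, the pullbacks of $V$ and $W$ under this map are geometrically isomorphic to $V^\vee$ and $W^\vee$. So $\mathcal F$ is geometrically a direct summand of a tensor product of $2n$ sheaves, each of which is $V$, $W$ or one of these pullbacks.

By the K\"unneth formula, the compactly supported cohomology of this tensor product is, up to a shift, that of a rank one sheaf on $U\times\mathbb A^i\times\mathbb G_m^{2n-i}$ for some $i$. This space is the complement of some coordinate hyperplanes in $\mathbb A^{N+2n}$. The sheaf is the Artin--Schreier sheaf of a polynomial of degree $N+1$, tensored with Kummer sheaves of coordinates. Katz \cite[Thm.~12]{katz01} bounds the sum of the compactly supported Betti numbers of any such sheaf in terms of the number of variables and the degree alone. Hence $\beta(\mathcal F)=O_n(1)$.

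\end{document}
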